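\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\qed{{\hbox{ }\hfill {$\Box$}}}
\def\proof{\noindent\textbf{Proof. }}
\def\Rbb{\mathbb{R}}
\def\Bbb{\mathbb{B}}
\def\Fc{\mathcal{F}}
\def\Uc{\mathcal{U}}
\def\eps{\varepsilon}
\def\Lip{\mathrm{Lip}}
\def\dist{\mathrm{dist}}

\title{Decision Making under Uncertainty:\\ When Can the Two Selves Move Simultaneously?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every niveloidal preference is the value of a leader-follower game between two selves. We ask when it is the value of a simultaneous game with compact strategy spaces and continuous payoffs. Such a game need not exist. With $n$ states and bounded utility, it exists if and only if comparisons between acts can be resolved in $n-1$ rounds of finite classification, and $n-1$ is optimal for every $n$. For strongly monotone preferences, one round is equivalent to a bound on the number of reversals of ambiguity attitude, and every semialgebraic preference has such a game.
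\end{abstract}

\section{Introduction}

The maxmin expected utility of Gilboa and Schmeidler (1989) and the variational preferences of Maccheroni, Marinacci and Rustichini (2006), MMR (2006) henceforth, describe a decision maker with a single, pessimistic self. Removing uncertainty aversion from their axioms leaves, respectively, the invariant biseparable (IB) preferences of Ghirardato, Maccheroni and Marinacci (2004), GMM (2004) henceforth, and the niveloidal preferences. Xia (2020, Theorem 3.4) proved that a niveloidal preference is represented by
\begin{equation}\label{eq:xia}
V(f)=\max_{c\in C}\min_{p\in\Delta}\left(\int u(f)\,dp+c(p)\right)
=\min_{b\in C'}\max_{q\in\Delta}\left(\int u(f)\,dq-b(q)\right)
\end{equation}
for two families $C,C'$ of convex penalty functions. Chandrasekher, Frick, Iijima and Le Yaouanq (2022) obtained such dual-self representations independently and went beyond Weak C-Independence; see also Fabbri, Principi and Stanca (2024).

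The two expressions in \eqref{eq:xia} describe two different games, each with a leader. As Xia (2020) observes, the moves in the first can be interchanged only if the preference is variational. His motivating example, the $\alpha$-maxmin expected utility ($\alpha$-MEU), needs no leader. It has the form
\begin{equation}\label{eq:game}
\begin{split}
V(f)&=\max_{a\in A}\min_{b\in B}\left(\int u(f)\,dp(a,b)+c(a,b)\right)\\
&=\min_{b\in B}\max_{a\in A}\left(\int u(f)\,dp(a,b)+c(a,b)\right),
\end{split}
\end{equation}
where $A=B$ is a convex compact set of priors, $p(a,b)=(1-\alpha)a+\alpha b$ and $c=0$. Here one game serves for both orders of moves, and it satisfies the hypotheses of the minimax theorem. Does every niveloidal preference come from a game of this kind?

If no regularity is required, \eqref{eq:game} is easy to achieve (Proposition \ref{prop:free}). With compact strategy spaces the answer is no, even for IB preferences and semicontinuous payoffs (Proposition \ref{prop:no}). The main contribution of this paper is to determine exactly when the answer is yes for continuous payoffs, given $n$ states and bounded utility. Theorem \ref{thm:main} shows that one additional axiom, resolvability in $n-1$ rounds, is necessary and sufficient. Theorem \ref{thm:sharp} shows that $n-2$ rounds do not suffice for any $n$. A second contribution concerns strongly monotone preferences. For them, one round is equivalent to a bound on how often the attitude toward ambiguity reverses (Theorem \ref{thm:br}), and all rounds are automatic if the preference is semialgebraic (Theorem \ref{thm:sa}).

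The closest mathematical work imposes no continuity on a simultaneous game. Gorokhovik and Trafimovich (2018) represent positively homogeneous functions as saddle values of two-index families of linear functions. Kolokoltsov (1992) and Akian, Gaubert and Hochart (2018) represent monotone, translation invariant maps by sequential games. Bolte, Gaubert and Vigeral (2015, Section 3.1) point out that the representing games need not be compact and continuous. We use two known tools: the derived game of Mills (1956) and Rosenberg and Sorin (2001), and the stabilization of derived correspondences due to Brown (1989). Theorem \ref{thm:sharp} is in the spirit of the lower bounds of Klartag and Zobin (2007) for Glaeser refinements.

Section \ref{sec:pre} fixes the setting. Sections \ref{sec:nive} and \ref{sec:ib} treat niveloidal and IB preferences. Section \ref{sec:special} considers special cases, and Section \ref{sec:att} ambiguity attitude. The Appendices contain the proofs.

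\section{Preliminaries}\label{sec:pre}

Let $S$ be a set of states, $\Sigma$ an algebra of events, and $X$ a convex set of consequences. Write $\Fc$ for the simple acts, $\Delta$ for the finitely additive probabilities on $\Sigma$, and $B_0(\Sigma,T)$ for the simple measurable functions with values in an interval $T$. A \textit{niveloid} is a functional $I$ on $B_0(\Sigma,T)$ with $I(\varphi)-I(\psi)\le\sup(\varphi-\psi)$. It is \textit{normalized} if $I(t)=t$ for constants $t$.

A relation $\succsim$ on $\Fc$ is a \textit{niveloidal preference} if it satisfies the following axioms for all $f,g,h\in\Fc$, $x,y\in X$ and $\alpha\in(0,1)$.
\begin{description}
\item[A1 (Weak Order)] $\succsim$ is complete, transitive and nontrivial.
\item[A2 (Monotonicity)] $f\succsim g$ whenever $f(s)\succsim g(s)$ in every state.
\item[A3 (Archimedean)] If $f\succ g\succ h$, then some proper mixture of $f$ and $h$ is better than $g$, and some proper mixture is worse.
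\item[A4 (Weak C-Independence)] The ranking of $\alpha f+(1-\alpha)x$ and $\alpha g+(1-\alpha)x$ is unchanged when $x$ is replaced by $y$.
\end{description}
By MMR (2006, Lemma 28), A1--A4 hold if and only if $\succsim$ is represented by $V(f)=I(u(f))$, where $u$ is nonconstant and affine and $I$ is a normalized niveloid on $B_0(\Sigma,u(X))$. The index $u$ is cardinally unique and determines $I$. Thus $V(f)=u(x_f)$ for a certainty equivalent $x_f$.

\begin{definition}
A \textit{game} consists of nonempty sets $A,B$ and maps $p:A\times B\to\Delta$ and $c:A\times B\to\Rbb$. Given a nonconstant affine $u$, its payoff at the act $f$ is
$$G_f(a,b)=\int u(f)\,dp(a,b)+c(a,b).$$
The game \textit{represents} $\succsim$ if every $G_f$ has a saddle point, with $a$ maximizing and $b$ minimizing, and the saddle value represents $\succsim$. The game is \textit{continuous} if $A,B$ are compact metric spaces and $p,c$ are jointly continuous. It is \textit{bilinear} if $A,B$ are convex and $p,c$ are affine in each variable.
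\end{definition}

The saddle value is a niveloid of $u(f)$. So a represented preference is niveloidal, and after adding a constant to $c$ we may assume that the value is $V(f)$.

In the \textit{finite setting}, $S$ has $n\ge2$ states, $\Sigma=2^S$, and there are a best and a worst consequence, so that we may take $u(X)=[-1,1]$. In this setting we remove constants from utility profiles. Let $\pi$ be the uniform prior and $\bar\varphi=\int\varphi\,d\pi$. In the Euclidean space $H=\{x\in\Rbb^S\mid\bar x=0\}$, of dimension $n-1$, put
$$K=\{\varphi-\bar\varphi\mid\varphi\in[-1,1]^S\},\qquad D=\Delta-\pi,\qquad W(\varphi-\bar\varphi)=I(\varphi)-\bar\varphi.$$
The sets $K$ and $D$ are convex, compact neighborhoods of $0$, and $D$ lies in the unit ball. The functional $I$ is a niveloid if and only if $W(x)-W(y)\le\max_{q\in D}q\cdot(x-y)$ on $K\times K$. In particular, $W$ is $1$-Lipschitz.

\section{Niveloidal Preferences}\label{sec:nive}

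\subsection{Representations}

For a niveloidal preference, say that $p\in\Delta$ \textit{justifies} the pair $(f,g)$ if
$$\tfrac12\int f\,dp+\tfrac12x_g\ \succsim\ \tfrac12\int g\,dp+\tfrac12x_f,$$
or equivalently, if $V(f)-V(g)\le\int u(f)\,dp-\int u(g)\,dp$. Under $p$, the advantage of $f$ over $g$ is then at least the advantage that the decision maker assigns to it.

We begin with an elementary observation, valid for every state space. For positively homogeneous functions, compare Gorokhovik and Trafimovich (2018).

\begin{proposition}\label{prop:free}
A relation $\succsim$ is niveloidal if and only if some game represents it. One can take $A=B=\Fc$, with $(f,f)$ a saddle point of $G_f$ for every $f$.
\end{proposition}

\proof Let $p(f,g)$ be the point mass at a state that maximizes $u(f)-u(g)$. It justifies $(f,g)$. Put $c(f,g)=V(f)-\int u(f)\,dp(f,g)$. Then $G_h(f,h)\le V(h)=G_h(h,g)$ for all $f,g,h$. The converse was noted above.\qed

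\begin{proposition}\label{prop:no}
Let $X=[-1,1]$. If $\Sigma$ contains two disjoint nonempty events, some niveloidal preference is represented by no game in which $A,B$ are compact topological spaces and every $G_f$ is upper semicontinuous in $a$ and lower semicontinuous in $b$. If $\Sigma$ contains three such events, the preference can be chosen IB.
\end{proposition}

\proof See Appendix \ref{sec:proofs}.\qed

\medskip
For the rest of the paper we work in the finite setting. Sets of priors are nonempty, convex and compact.

\begin{definition}\label{def:res}
Let $E,F\subseteq\Fc$ and let $P\subseteq\Delta$ be a set of priors.
\begin{itemize}
\item $(E,F)$ is \textit{$0$-resolved in $P$} if each $(f,g)\in E\times F$ is justified by some $p\in P$.
\item $(E,F)$ is \textit{$(k+1)$-resolved in $P$} if, for every $\eps>0$, there are finite partitions of $E$ and of $F$ such that each pair of cells is $k$-resolved in some $P'\subseteq P$ of diameter at most $\eps$.
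\end{itemize}
\end{definition}

\begin{description}
\item[Axiom R$_k$ (Resolvability in $k$ Rounds)] \textit{$(\Fc,\Fc)$ is $k$-resolved in $\Delta$.}
\end{description}

Every niveloidal preference satisfies R$_0$, and R$_{k+1}$ implies R$_k$.

\begin{theorem}\label{thm:main}
In the finite setting with $n$ states, the following conditions are equivalent:
\begin{description}
\item[(i)] $\succsim$ satisfies A1--A4 and R$_{n-1}$;
\item[(ii)] $\succsim$ satisfies A1--A4 and R$_k$ for every $k$;
\item[(iii)] $\succsim$ is represented by the value in mixed strategies of a continuous game;
\item[(iv)] $\succsim$ is represented by a continuous bilinear game, so that \eqref{eq:game} holds with $A,B$ convex and compact.
\end{description}
\end{theorem}

\proof See Appendix \ref{sec:proofs}.\qed

\medskip
Call a niveloidal preference \textit{strongly monotone} if there is $\kappa>0$ such that $I(\varphi)-I(\psi)\ge\kappa\sum_s(\varphi(s)-\psi(s))$ whenever $\varphi\ge\psi$. Equivalently, the gradients of $W$ lie in a compact subset of the interior of $D$. The number of rounds in Theorem \ref{thm:main} is optimal even within this class.

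\begin{theorem}\label{thm:sharp}
For every $n\ge2$ there is a strongly monotone niveloidal preference on $n$ states that satisfies R$_{n-2}$ but is represented by no continuous game.
\end{theorem}

\proof See Appendix \ref{sec:proofs}.\qed

\subsection{Interpretations: Simultaneous Games}

In \eqref{eq:game}, the uncertainty seeking self chooses $a$ and the uncertainty averse self chooses $b$. The two choices jointly determine a belief and a penalty. Neither self gains by seeing the other's move. Both halves of \eqref{eq:xia} can be read off this one game. For the first, associate with each $a$ the lower closed convex envelope of the points $(p(a,b),c(a,b))$, $b\in B$. For the second, exchange the roles and replace $c$ by $-c$.

Axiom R$_k$ limits how much the selves must tell each other. Suppose that one self looks only at $f$ and the other only at $g$, and that they seek a prior justifying $(f,g)$. In each round an accuracy is announced, each self sends one of finitely many messages, and the set of candidate priors shrinks to that accuracy. Later accuracies are not known in advance. By Theorem \ref{thm:main}, if the selves can survive $n-1$ rounds, they can survive any number, and their messages can be organized into compact strategy spaces.

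The theorem concerns finitely many states and jointly continuous payoffs. For infinite state spaces, or for merely semicontinuous payoffs, we have the necessary condition of Lemma \ref{lma:derived} but no characterization.

\section{Invariant Biseparable Preferences}\label{sec:ib}

A niveloidal preference is IB if it satisfies C-Independence, that is, if mixing two acts with a common constant act never changes their ranking. This holds exactly when $I$ is positively homogeneous (GMM 2004, Lemma 1). In this case the penalty can be dropped.

\begin{theorem}\label{thm:ib}
In the finite setting with $n$ states, the following conditions are equivalent:
\begin{description}
\item[(i)] $\succsim$ is an IB preference that satisfies R$_{n-1}$;
\item[(ii)] $\succsim$ is represented by a continuous bilinear game with $c=0$.
\end{description}
\end{theorem}

\proof See Appendix \ref{sec:proofs}.\qed

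\section{Special Cases}\label{sec:special}

\subsection{Variational, Smooth and Choquet Preferences}

A variational preference with grounded penalty $c_0$ has a continuous game in which $A$ is a singleton and $B=\{(p,t)\in\Delta\times[0,2]\mid c_0(p)\le t\}$. If $I$ is continuously differentiable, take $A=B=[-1,1]^S$ and
$$p(\varphi,\psi)=\int_0^1\nabla I(\psi+t(\varphi-\psi))\,dt,\qquad c(\varphi,\psi)=I(\varphi)-p(\varphi,\psi)\cdot\varphi.$$
As in Proposition \ref{prop:free}, $(\varphi,\varphi)$ is a saddle point at $\varphi$. For Choquet expected utility (Schmeidler 1989), $I$ is piecewise affine, so every R$_k$ holds by Lemma \ref{lma:calc}(c).

\subsection{Semialgebraic Preferences}

A set is \textit{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. A function is semialgebraic if its graph is. The next result assumes neither convexity nor smoothness.

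\begin{theorem}\label{thm:sa}
In the finite setting, every strongly monotone niveloidal preference with semialgebraic $I$ is represented by a continuous bilinear game.
\end{theorem}

\proof See Appendix \ref{sec:proofs}.\qed

\section{Ambiguity Attitude}\label{sec:att}

Along a line of acts, marginal values fall under uncertainty aversion and rise under uncertainty seeking. Repeated rises and falls are therefore reversals of ambiguity attitude.

Let $e\in H$ be a unit vector. A \textit{$\delta$-chain} in direction $e$ is a sequence $x_0,\dots,x_M\in K$ with
$$x_i-x_{i-1}=t_i(e+e_i),\qquad t_i>0,\quad e_i\perp e,\quad|e_i|<\delta.$$
The \textit{slope} of step $i$ is $(W(x_i)-W(x_{i-1}))/t_i$. Given $s\in\Rbb$ and $\eps>0$, a step is \textit{high} if its slope exceeds $s+\eps$ and \textit{low} if its slope is below $s$. The chain has \textit{$N$ reversals of size $\eps$} if, for some $s$, it has a subsequence of $N+1$ steps that are high, low, high, and so on.

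\begin{description}
\item[Axiom BR (Bounded Reversals)] \textit{For every $\eps>0$ there are $\delta>0$ and $N$ such that no $\delta$-chain, in any direction, has $N$ reversals of size $\eps$.}
\end{description}

\begin{theorem}\label{thm:br}
Let $\succsim$ be niveloidal in the finite setting. Then R$_1$ implies BR. If $n=2$, or if $\succsim$ is strongly monotone, then BR implies R$_1$.
\end{theorem}

\proof See Appendix \ref{sec:proofs}.\qed

\medskip
With two states, therefore, a niveloidal preference has a continuous game if and only if it satisfies BR. With three or more states BR remains necessary, but by Theorem \ref{thm:sharp} it is not sufficient.

\appendix
\section*{Appendix}

\section{Resolutions and Selections}\label{sec:tools}

Definition \ref{def:res} applies to any function $W$ on a subset of a Euclidean space and any nonempty convex compact set $P$ of vectors, if we say that $q$ justifies $(x,y)$ when
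$$W(x)-W(y)\le q\cdot(x-y).$$
We say that $W$ is $k$-resolved in $P$ if the pair formed by two copies of its domain is. Axiom R$_k$ says exactly that the function $W$ of Section \ref{sec:pre} is $k$-resolved in $D$. Indeed, $p$ justifies two acts if and only if $p-\pi$ justifies their images in $K$. Partitions of $K$ pull back to $\Fc$, and partitions of $\Fc$ restrict to a set of representatives of $K$. We write $\Bbb(x,r)$ for a closed ball.

\begin{lemma}\label{lma:calc}
\begin{description}
\item[(a)] That $(E,F)$ is $k$-resolved in $P$ is preserved by shrinking $E$ or $F$, enlarging $P$, lowering $k$, or replacing $W$ by any $W'$ with $W'(x)-W'(y)\le W(x)-W(y)$ on $E\times F$. It also holds if $E\times F$ is covered by finitely many products that are $k$-resolved in $P$.
\item[(b)] If $W$ is $k$-resolved in $P$, then $\lambda W$ is $k$-resolved in $\lambda P$ for all $\lambda\in\Rbb$. If $W_j$ is $k$-resolved in $P_j$, $\sum_j\max_{q\in P_j}|q|<\infty$, and $\sum_jW_j$ converges pointwise, then $\sum_jW_j$ is $k$-resolved in $\sum_jP_j$.
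\item[(c)] Let $W=\max_i\min_{j\in J_i}W_j$ be a finite max-min. Its domain has a finite partition such that, for each pair of cells $(E,F)$, some $j$ satisfies $W(x)-W(y)\le W_j(x)-W_j(y)$ on $E\times F$. In particular, a continuous piecewise affine function on a convex domain with nonempty interior is $k$-resolved, for every $k$, in the convex hull of its gradients.
\end{description}
\end{lemma}

\proof Part (a) follows by induction on $k$, using common refinements.

For the first claim of (b), exchange $E$ and $F$ when $\lambda<0$. For the second, induct on $k$ for arbitrary pairs $(E,F)$; the case $k=0$ is immediate. Given $\eps$, choose $J$ so that $\sum_{j>J}P_j$ has diameter below $\eps/2$. Refine once for each $j\le J$, with accuracy $\eps/(2J)$. On each resulting pair of cells, every $W_j$ is $(k-1)$-resolved in a subset of $P_j$, and these subsets have a sum of diameter at most $\eps$.

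For (c), classify points by the ordering of the numbers $W_j(x)$. Choose $i$ maximizing on $E$, and then $j\in J_i$ minimizing on $F$. Then $W\le W_j$ on $E$ and $W\ge W_j$ on $F$. Finally, a continuous piecewise affine function on such a domain is a finite max-min of its affine pieces (Ovchinnikov 2002).\qed

\medskip
Let $\Phi$ assign a closed convex subset of a fixed convex compact set $D$ to each point of a topological space $\Omega$. Put $\Phi^0=\Phi$ and
$$\Phi^{k+1}(\omega)=\{q\in\Phi^k(\omega)\mid\dist(q,\Phi^k(\omega'))\to0\text{ as }\omega'\to\omega\}.$$
These sets are closed and convex. The next lemma is due to Brown (1989); we include a proof.

\begin{lemma}\label{lma:brown}
If $\dim D\le m$ and $\Phi^m$ has nonempty values, then $\Phi^{m+1}=\Phi^m$. That is, $\Phi^m$ is lower semicontinuous.
\end{lemma}

\proof The case $m=0$ is trivial. Let $m\ge1$, $q\in\Phi^m(\omega)$ and $r>0$. On some open neighborhood $O$ of $\omega$, the values of $\Phi^{m-1}$ meet $\Bbb(q,r)$. We show that those of $\Phi^m$ do too.

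Otherwise, for some $\omega'\in O$, a hyperplane $Y$ strictly separates $\Bbb(q,r)$ from $\Phi^m(\omega')$. There are then $\gamma>0$ and an open neighborhood $O'$ of $\omega'$ on which every value of $\Phi^{m-1}$ has points on both sides of $Y$, at distance at least $\gamma$ from $Y$. The same holds for $\Phi^j$ with $j\le m-1$. Every convex $Q\subseteq D$ with this property satisfies
$$\dist(y,Q\cap Y)\le(1+\mathrm{diam}(D)/\gamma)\,\dist(y,Q),\qquad y\in Y.$$
Hence $(\Phi\cap Y)^j=\Phi^j\cap Y$ on $O'$ for all $j\le m$, and these sets are nonempty for $j=m-1$. By induction, applied in $D\cap Y$, they are nonempty for $j=m$. This contradicts $\Phi^m(\omega')\cap Y=\emptyset$.\qed

\medskip
The next lemma passes from approximate linearity on each cell of a partition to approximate justification between cells.

\begin{lemma}\label{lma:sep}
Let $W$ be $1$-Lipschitz on a convex compact set $K$, and let $C$ be a subset of the unit ball. Assume:
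\begin{description}
\item[(P)] For every $\delta>0$ there are finitely many functions $L_j$ on $K$ and vectors $q_j\in C$ such that $x\mapsto L_j(x)-q_j\cdot x$ is $\delta$-Lipschitz and the sets $\{L_j=W\}$ cover $K$.
\item[(L)] For every $\eps>0$ there is $N$ such that no chain along a straight segment has $N$ reversals of size $\eps$.
\end{description}
Then, for every $\eps>0$, $K\times K$ is covered by finitely many products $E\times F$, on each of which some $q\in C$ satisfies
\begin{equation}\label{eq:sep}
W(x)-W(y)\le q\cdot(x-y)+\eps|x-y|.
\end{equation}
If $K$, $W$ and the $L_j$ are semialgebraic, the sets $E,F$ can be chosen semialgebraic.
\end{lemma}

\proof Fix $\eps\le1/4$. We prove \eqref{eq:sep} with $17\eps$ in place of $\eps$. Let $\gamma$ be a small absolute multiple of $\eps^2$, and apply (P) with $\delta=\eps^2\gamma/2$. Constants implied by $O(\cdot)$ are absolute.

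Work in the algebra of all subsets of $K$, or of all semialgebraic subsets. By compactness of its Stone space, it suffices to find suitable $E\in\Uc$ and $F\in\Uc'$ for each pair of ultrafilters $\Uc,\Uc'$.

\begin{description}
\item[Step 1: a mean value property.] For all $x,y\in K$ there is $j$ such that $L_j=W$ somewhere on the segment $[y,x]$ and
\begin{equation}\label{eq:mv}
L_j(x)\ge W(x)-2\delta|x-y|,\qquad L_j(y)\le W(y)+2\delta|x-y|.
\end{equation}
To see this, let $x\ne y$, let $e$ be the unit direction from $y$ to $x$, and let $\ell$ be the affine function on the segment that agrees with $W$ at both ends. Denote its slope by $t$. If $L_j=W=\ell$ at some point and $q_j\cdot e\ge t-\delta$, then \eqref{eq:mv} follows. If there is no such $j$, then $W-\ell$ is negative just after each of its zeros and positive just before each of them. This is impossible between $y$ and the next zero.

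\item[Step 2: a sufficient condition.] Choose $L,L'$ among the $L_j$, and $E\in\Uc$, $F\in\Uc'$, so that $W=L$ on $E$ and $W=L'$ on $F$. Put $h=L-L'$. Shrink $E$ and $F$ so that, for each $j$, each of the inequalities
\begin{equation}\label{eq:suff}
L_j-W\ge-\eps h\ \text{ on }E,\qquad L_j-W\le\eps h\ \text{ on }F
\end{equation}
holds everywhere or nowhere on its set. Suppose that some $j$ satisfies both. Put
$$L^*=L_j+\lambda(2L_j-L-L'),\qquad\lambda=\eps/(1-2\eps)\le2\eps.$$
Then $L^*-W=(1+2\lambda)(L_j-W)+\lambda h\ge0$ on $E$, and similarly $L^*\le W$ on $F$. Since $x\mapsto L^*(x)-q_j\cdot x$ is $17\eps$-Lipschitz, we are done. So it suffices to verify \eqref{eq:suff} at one point of $E$ and one point of $F$.

\item[Step 3: reductions.] If some $(x,y)\in E\times F$ has $h(x),h(y)\ge\eps\gamma|x-y|$, then \eqref{eq:mv} gives \eqref{eq:suff}. We may therefore assume
\begin{equation}\label{eq:min}
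\min\{h(x),h(y)\}<\eps\gamma|x-y|\quad\text{on }E\times F.
\end{equation}
Call a subset of $E\times F$ \textit{persistent} if it meets every product of a member of $\Uc$ and a member of $\Uc'$. On $E\times F$,
$$W(x)-W(y)=L'(x)-L'(y)+h(x)=L(x)-L(y)+h(y).$$
So we are done unless both $\{h(x)>\eps|x-y|\}$ and $\{h(y)>\eps|x-y|\}$ are persistent. If a finite union is persistent, so is one of its members. Writing $r=|x-y|$, we obtain unit vectors $v,w$, numbers $\sigma,\tau$, and persistent sets $R,R'$ such that
\begin{align*}
h(x)>\eps r,\quad x-y&=r(v+O(\gamma)),\quad W(x)-W(y)=r(\sigma+O(\gamma))&&\text{on }R,\\
h(y)>\eps r,\quad y-x&=r(w+O(\gamma)),\quad W(y)-W(x)=r(\tau+O(\gamma))&&\text{on }R'.
\end{align*}

\item[Step 4: a rapidly converging sequence.] For any $F'\in\Uc'$, the set of $x$ having an $R$-partner in $F'$ belongs to $\Uc$, by persistence. The symmetric statement holds for $R'$. Iterating, for any $M$ we find $z_0,\dots,z_M$ with $(z_i,z_{i+1})\in R$ for even $i$ and $(z_{i+1},z_i)\in R'$ for odd $i$.

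Put $r_i=|z_i-z_{i+1}|$. Then $h(z_i)>\eps r_i$, so \eqref{eq:min} gives $h(z_{i+1})<\eps\gamma r_i$. Hence $r_{i+1}<\gamma r_i$. Translate so that $z_M=0$, and subtract a common constant from $W$ and the $L_j$ so that $W(0)=0$. For $i<M$,
$$\frac{(z_i,W(z_i))}{r_i}=O(\gamma)+\begin{cases}(v,\sigma),&i\text{ even},\\(w,\tau),&i\text{ odd}.\end{cases}$$
For $1\le i<M$, let $y_i=(r_i/r_1)z_1\in[0,z_1]$ and $\mu_i=W(y_i)/r_i$. The step from $y_{i+1}$ to $y_i$ has slope $\mu_i+O(\gamma)$, and $\mu_i=\tau+O(\gamma)$ for odd $i$. By (L), the number of even $i$ with $\mu_i>\tau+\eps^2/2$ is bounded independently of $M$.

Apply Step 1 to $(z_i,y_i)$ for each remaining even $i\ge2$. If $M$ is large, two such indices $i<i'$ yield the same $j$. Since $L_j=W$ at a point of norm $O(r_{i'})$, we have $L_j(0)=O(\gamma r_i)$. Now \eqref{eq:mv} at the index $i$ gives
$$q_j\cdot v\ge\sigma-O(\gamma),\qquad q_j\cdot w\le\tau+\eps^2/2+O(\gamma).$$
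By the choice of $\gamma$, it follows that
\begin{align*}
L_j(z_0)-W(z_0)&\ge-O(\gamma)r_0\ge-\eps^2r_0\ge-\eps h(z_0),\\
L_j(z_1)-W(z_1)&\le(\eps^2/2+O(\gamma))r_1\le\eps^2r_1\le\eps h(z_1).
\end{align*}
This is \eqref{eq:suff} at $z_0\in E$ and $z_1\in F$.
\end{description}
In the semialgebraic case, all sets used above are semialgebraic by the Tarski--Seidenberg theorem.\qed

\section{Proofs}\label{sec:proofs}

We write $G_\varphi$ for $G_f$ when $\varphi=u(f)$.

\subsection{Proof of Proposition \ref{prop:no}}

The following is a version of the derived game argument of Mills (1956) and Rosenberg and Sorin (2001). It holds for every state space.

\begin{lemma}\label{lma:derived}
Let a game represent $\succsim$, with $A,B$ compact and every $G_f$ upper semicontinuous in $a$ and lower semicontinuous in $b$. Let $\varphi$ and $\varphi+v$ be utility profiles. Then the one-sided derivative $I'(\varphi;v)$ exists. Moreover, $G_\varphi$ has a saddle point $(a,b)$ such that, for all its saddle points $(a',b')$,
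$$\int v\,dp(a',b)\le I'(\varphi;v)\le\int v\,dp(a,b').$$
\end{lemma}

\proof Choose $t_k\downarrow0$ along which $d_k=(I(\varphi+t_kv)-I(\varphi))/t_k$ tends to the upper limit $d^+$ of the difference quotients. Let $a_k$ be optimal at $\varphi+t_kv$, and let $a$ be a cluster point of $(a_k)$. For every $b'$ we have $\liminf G_\varphi(a_k,b')\ge I(\varphi)$. By upper semicontinuity, $a$ is optimal at $\varphi$.

If $b'$ is optimal at $\varphi$, then $G_\varphi(a_k,b')\le I(\varphi)$, and so $\int v\,dp(a_k,b')\ge d_k$. Upper semicontinuity of $G_{\varphi+v}$ gives $G_{\varphi+v}(a,b')\ge I(\varphi)+d^+$. That is, $\int v\,dp(a,b')\ge d^+$.

Symmetrically, some optimal $b$ satisfies $\int v\,dp(a',b)\le d^-$ for all optimal $a'$, where $d^-$ is the lower limit. Taking $(a',b')=(a,b)$ gives $d^+\le d^-$.\qed

\medskip
Pick a state $s_i$ in each of the given events. Put $\varphi_i=\varphi(s_i)$, $d=\varphi_1-\varphi_2$ and $d'=\varphi_1-\varphi_3$. Consider
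$$\frac{\varphi_1+\varphi_2}2+\frac d4\sin\log|d|
\qquad\text{and}\qquad
\frac{\varphi_1+\varphi_2+\varphi_3}3+\frac d{10}\sin\log\frac{|d|}{|d|+|d'|},$$
where the last terms are $0$ when $d=0$. Both functionals are continuous and translation invariant, and their partial derivatives are positive where defined. So they are normalized niveloids. The second is positively homogeneous. Neither has a one-sided derivative in $\varphi_2$ at points with $d=0$ (and $d'\ne0$, for the second). Lemma \ref{lma:derived} completes the proof.\qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:ib}}

\paragraph{Proof of Theorem \ref{thm:main}.} Clearly (ii) implies (i).
\begin{description}
\item[(iii)$\Rightarrow$(iv):] The mixed extension of a continuous game, with weak topologies, is continuous and bilinear. It has saddle points by Glicksberg (1952).

\item[(iv)$\Rightarrow$(ii):] Choose a saddle point $(a_f,b_f)$ for each $f$. Then
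\begin{equation}\label{eq:just}
V(f)-V(g)\le G_f(a_f,b_g)-G_g(a_f,b_g),
\end{equation}
so $p(a_f,b_g)$ justifies $(f,g)$. We claim that, for all nonempty $A'\subseteq A$ and $B'\subseteq B$, the pair $(\{f\mid a_f\in A'\},\{g\mid b_g\in B'\})$ is $k$-resolved in the closed convex hull of $p(A'\times B')$. For $k=0$ this is \eqref{eq:just}. For the induction step, uniform continuity gives finite partitions of $A'$ and $B'$ such that $p$ varies by at most $\eps$ on each product of cells.

\item[(i)$\Rightarrow$(iii):] Let $\beta K$ be the compact Hausdorff space of ultrafilters on the set $K$. It contains $K$ as a dense subset. For $E\subseteq K$, the set $\hat E$ of ultrafilters containing $E$ is clopen. On $\Omega=\beta K\times\beta K$ define
$$\Phi(x,y)=\{q\in D\mid q\text{ justifies }(x,y)\}\quad\text{for }x,y\in K,$$
and $\Phi=D$ elsewhere.

We claim that if $(E,F)$ is $k$-resolved in $P\subseteq D$, then $\Phi^k(\omega)$ meets $P$ for every $\omega\in\hat E\times\hat F$. This is clear for $k=0$. Suppose that $(E,F)$ is $(k+1)$-resolved. For each $\eps$, the induction hypothesis gives a neighborhood of $\omega$ on which the values of $\Phi^k$ meet a set $P_\eps\subseteq P$ of diameter at most $\eps$. Pick $q_\eps\in P_\eps$. Any cluster point of $q_\eps$ as $\eps\to0$ lies in $\Phi^{k+1}(\omega)\cap P$, which proves the claim.

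By R$_{n-1}$ and Lemma \ref{lma:brown}, $\Phi^{n-1}$ is lower semicontinuous with nonempty closed convex values. Such a correspondence from a compact Hausdorff space to a Euclidean space has a continuous selection $q$ (Michael 1956). Let $x_a\in K$ be the Euclidean limit of $a\in\beta K$, and set
$$p(a,b)=\pi+q(a,b),\qquad c(a,b)=W(x_a)-q(a,b)\cdot x_a.$$
These maps are continuous. For a profile $\varphi$ with $x=\varphi-\bar\varphi$,
$$G_\varphi(a,b)=\bar\varphi+W(x_a)+q(a,b)\cdot(x-x_a).$$
Thus $G_\varphi(x,b)=I(\varphi)$ for all $b$. Also $G_\varphi(y,x)\le I(\varphi)$ for $y\in K$, because $q(y,x)$ justifies $(y,x)$. By density, $G_\varphi(a,x)\le I(\varphi)$ for all $a$. So $(x,x)$ is a saddle point.

Finally, replace the two strategy spaces by their images under $a\mapsto(p,c)(a,\cdot)$ and $b\mapsto(p,c)(\cdot,b)$, with the supremum norm. The images are compact metric spaces, and $(p,c)$ factors continuously through their product. Pure saddle points remain saddle points in mixed strategies.\qed
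\end{description}

\paragraph{Proof of Theorem \ref{thm:ib}.} If $c=0$, the value is positively homogeneous, so (ii) implies (i). Conversely, take the game given by Theorem \ref{thm:main}(iv). Restrict it to the convex compact sets of strategies that are optimal at the profile $0$. There $c=I(0)=0$. Since $I'(0;v)=I(v)$, Lemma \ref{lma:derived} provides a saddle point of the restricted game, with value $I(v)$, at every profile $v$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

A \textit{shape} is a continuous, piecewise affine, compactly supported function $\psi:\Rbb\to[0,\infty)$. Limits over a countable set are taken as the points involved leave every finite subset. We write $e_m$ for the $m$th coordinate vector.

\begin{lemma}\label{lma:Z}
For every $m\ge1$ there is a bounded, countably infinite set $Z\subseteq\Rbb^m$, all of whose points are isolated, with the following properties.
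\begin{description}
\item[(a)] Given a shape $\psi$ and numbers $R_z>0$, there are $r_z\in(0,R_z)$ and a function $U$ on $\Rbb^m$ that is $(m-1)$-resolved in some ball, vanishes outside $\bigcup_z\Bbb(z,R_z)$, and satisfies
$$U(x)=r_z\,\psi\big((x_m-z_m)/r_z\big)$$
near each segment $z+[-r_z,r_z]e_m$.
\item[(b)] Let $A,B$ be compact metric spaces, let $q:A\times B\to\Rbb^m$ be continuous, and let $a_z\in A$, $b_z\in B$ for $z\in Z$. Then
\begin{equation}\label{eq:thick}
\liminf_{z\ne z'}\ q(a_z,b_{z'})\cdot\frac{z-z'}{|z-z'|}\ge0
\end{equation}
implies $\liminf_z|q_m(a_z,b_z)|=0$.
\end{description}
\end{lemma}

\proof Both properties are invariant under translations and dilations of $Z$.

For $m=1$ take $Z=\{2^{-j}\mid j\ge1\}$. In (a), add rescaled copies of $\psi$ with small disjoint supports. The sum is Lipschitz, hence $0$-resolved in a ball. In (b), pass to a sequence along which $(a_z,b_z)\to(a,b)$. Using \eqref{eq:thick} in both orders gives $q(a,b)=0$.

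Now suppose that $Z$ works in dimension $m$.

\begin{description}
\item[Construction.] Place dilated copies $Z^N$ of $Z$, $N\ge2$, in disjoint open cubes of a bounded region. Choose pairwise disjoint balls $\Bbb(z,d_z)$, $z\in\bigcup_NZ^N$. Choose $R_z>0$ and piecewise affine functions $\chi_z$ that equal $R_z$ on $\Bbb(z,2R_z)$, vanish outside $\Bbb(z,d_z)$, and satisfy $\sum_z\Lip\,\chi_z\le1$. In particular, $R_z/d_z\to0$.

Apply (a) to $Z^N$, with a shape that equals $i/N$ near $i/N$ for $i=1,\dots,N$. This gives numbers $r_z$ and a function $U_N$. Choose $\theta_N\in(0,1)$ so that $g_N=\theta_NU_N$ is $(m-1)$-resolved in $\Bbb(0,2^{-N})$. For $z\in Z^N$ and $1\le i\le N$, put
$$w=z+(i/N)r_ze_m,\qquad y_w=\theta_N(i/N)r_z.$$
We say that $w$ has \textit{type} $(N,i)$. Near $w$, we have $g_N=y_w$ and $g_{N'}=0$ for $N'\ne N$. Let $Z'\subseteq\Rbb^{m+1}$ be the set of all points $(w,y_w)$.

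\item[Property (a) for $Z'$.] Given $\psi$, let $\Psi(\rho,\ell)=\rho\psi(\ell/\rho)$ for $\rho>0$, and $\Psi=0$ otherwise. This function is continuous, positively homogeneous and piecewise linear. So it is a finite max-min of forms $\alpha\rho+\beta\ell$ with $|\alpha|,|\beta|\le\Lambda$ for some $\Lambda$.

Choose piecewise affine functions $\rho_w\ge0$ with disjoint supports and $\sum_w\Lip\,\rho_w\le1$. We require that $\rho_w$ equal its maximum $r_w>0$ near $w$, and that its support lie in a part of $\Bbb(z,2R_z)$ on which $\sum_Ng_N=y_w$. Put
$$U(x,y)=\sum_w\Psi(\rho_w(x),y-y_w).$$
If the supports and the $r_w$ are small enough, $U$ has the required support and local form. It remains to show that $U$ is $m$-resolved in $\Bbb(0,3\Lambda)$.

The part of the sum of type $(N,i)$ equals
$$U_{N,i}=\Psi\Big(\sum\rho_w,\ y-\sum(y_w/R_z)\chi_z\Big),$$
where both sums run over that type. By Lemma \ref{lma:calc}, it is $k$-resolved in $\Bbb(0,3\Lambda)$ for every $k$. The part with $N>J$ equals
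$$U_{>J}=\Psi\Big(\rho_{>J},\ y-\sum_{N>J}g_N\Big),$$
where $\rho_{>J}$ is the sum of the corresponding $\rho_w$. It is a finite max-min of functions $\alpha\rho_{>J}+\beta y-\beta\sum_{N>J}g_N$. By Lemma \ref{lma:calc}(b), each of these is $(m-1)$-resolved in a ball about $\beta e_{m+1}$ that lies in $\Bbb(0,3\Lambda)$ and whose radius tends to $0$ as $J\to\infty$.

Given $\eps$, choose $J$ so that these radii are below $\eps/2$. Since the summands are nonnegative and have disjoint supports, $U$ is the maximum of $U_{>J}$ and the finitely many $U_{N,i}$ with $N\le J$. Apply Lemma \ref{lma:calc}(c), and refine once more for each such $U_{N,i}$. Every resulting pair of cells is $(m-1)$-resolved in a subset of $\Bbb(0,3\Lambda)$ of diameter at most $\eps$.

\item[Property (b) for $Z'$.] Suppose that \eqref{eq:thick} holds on $Z'$, but $|q_{m+1}(a_\zeta,b_\zeta)|\ge\eta>0$ for all but finitely many $\zeta\in Z'$. Partition $A$ and $B$ into finitely many cells so that $q_{m+1}$ varies by less than $\eta/2$ on each product of cells. Fix $N$ larger than the number of products.

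For each $z\in Z^N$, two of the $N$ associated points of $Z'$ have their pairs $(a_\zeta,b_\zeta)$ in the same product. Call them $\zeta_z$ and $\zeta'_z$. Then
$$\zeta_z-\zeta'_z=t_z(e_m+\theta_Ne_{m+1}),\qquad t_z\ne0.$$
For all but finitely many $z$, the function $q_{m+1}$ has constant sign and modulus at least $\eta/2$ on that product. Order the two points so that $t_z$ has the opposite sign. Then \eqref{eq:thick} forces
\begin{equation}\label{eq:contra}
\liminf_{z\in Z^N}|q_m(a_{\zeta_z},b_{\zeta'_z})|\ge\theta_N\eta/2>0.
\end{equation}
On the other hand, $R_z/d_z\to0$ gives $\zeta_z-\zeta'_{z'}=(z-z',0)+o(|z-z'|)$ for $z\ne z'$. Hence $(q_1,\dots,q_m)$, with the labels $a_{\zeta_z}$ and $b_{\zeta'_z}$, satisfies \eqref{eq:thick} on $Z^N$. Property (b) for $Z^N$ contradicts \eqref{eq:contra}.\qed
\end{description}

To prove the theorem, let $X=[-1,1]$ and $m=n-1$. Identify $H$ with $\Rbb^m$ and place $Z$ in the interior of $K$. Apply (a) with $\psi(t)=\max\{0,1-|t-1/2|\}$ and with $R_z/\dist(z,Z\setminus\{z\})\to0$. For small $\theta>0$, the function $W=\theta(U-U(0))$ is $(n-2)$-resolved in a ball contained in the interior of $D$. It therefore defines a strongly monotone niveloidal preference satisfying R$_{n-2}$.

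Suppose that a continuous game represents this preference, and put $q=p-\pi$. We have $W'(z;e_m)=\theta$. So Lemma \ref{lma:derived} gives a saddle point $(a_z,b_z)$, at a profile with image $z$, such that $q_m(a_z,b_z)=\theta$. By \eqref{eq:just},
$$q(a_z,b_{z'})\cdot(z-z')\ge\theta(r_z-r_{z'})/2=o(|z-z'|).$$
Thus \eqref{eq:thick} holds, and (b) is contradicted.\qed

\subsection{Proof of Theorem \ref{thm:sa}}

We prove the following claim by induction on $k$. Let $P\subseteq D$ be convex and compact, and let $W$ be a semialgebraic Lipschitz function on $K$ whose gradients lie in a compact subset $C$ of the interior of $P$. Then $W$ is $k$-resolved in $P$. The theorem follows from the case $P=D$ and Theorem \ref{thm:main}.

The case $k=0$ is the mean value inequality. For the induction step, we check the hypotheses of Lemma \ref{lma:sep}.

The sets $\{t\mid\frac d{dt}W(x+te)\text{ exists and exceeds }s\}$ form a semialgebraic family in $(x,e,s)$. So they have a uniformly bounded number of components. Every high step meets such a set, and no low step is contained in it. This gives (L).

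For (P) we use the following result of Kurdyka and Parusi\'nski (2006). There is a constant $M$, depending only on the dimension, such that every semialgebraic set is a finite union of semialgebraic sets in each of which any two points $x,y$ are joined by an arc of length at most $M|x-y|$. The function $W$ is $C^1$ on a dense open semialgebraic subset of $K$. Split this subset into finitely many semialgebraic sets on which $\nabla W$ is within $\delta/M$ of some $q_j\in C$, and decompose each of them as above. On each piece, and hence on its closure, $W(x)-q_j\cdot x$ is $\delta$-Lipschitz. The closures cover $K$. Extending by the formula
\begin{equation}\label{eq:ext}
L(z)=\sup_{x\in E}\big[W(x)+q\cdot(z-x)-\delta|z-x|\big],
\end{equation}
with $E$ the piece and $q=q_j$, gives semialgebraic functions as in (P).

Now take $\eps$ so small that $\Bbb(q,2\eps)\subseteq P$ for all $q\in C$. Let $E\times F$ and $q$ be given by Lemma \ref{lma:sep}, and define $L$ by \eqref{eq:ext} with $\delta=\eps$. Then $L\ge W$ on $E$, and $L\le W$ on $F$ by \eqref{eq:sep}. The function $L$ is semialgebraic, with gradients in $\Bbb(q,\eps)$. By induction it is $k$-resolved in $\Bbb(q,2\eps)$. By Lemma \ref{lma:calc}(a), so is $(E,F)$ for $W$. Hence $W$ is $(k+1)$-resolved in $P$.\qed

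\subsection{Proof of Theorem \ref{thm:br}}

\begin{description}
\item[R$_1\Rightarrow$ BR:] Let $\eps\le1$ and $\delta=\eps/30$. Axiom R$_1$ gives a partition $K_1,\dots,K_l$ of $K$ and vectors $q_{ij}\in D$ with
$$W(x)-W(y)\le q_{ij}\cdot(x-y)+\delta|x-y|,\qquad x\in K_i,\ y\in K_j.$$
Join the points of a $\delta$-chain by segments, parametrize the resulting path by $e\cdot x$, and put $\sigma_{ij}=q_{ij}\cdot e$. The slope from a point of the path in $K_j$ to a later point in $K_i$ lies in $[\sigma_{ji}-3\delta,\sigma_{ij}+3\delta]$.

On a high step, the derivative of $W$ along the path exceeds $s+\eps$ at uncountably many points. Some cell $K_i$ contains uncountably many of them, and one of these is a limit of others. So $\sigma_{ii}>s+\eps-3\delta$. Likewise, a low step meets a cell $K_j$ with $\sigma_{jj}<s+3\delta$.

If there are $2l^2+1$ reversals, the same pair $(i,j)$ occurs twice. This gives points $x_1,y_1,x_2,y_2$, in that order along the path, with $x_1,x_2\in K_i$ and $y_1,y_2\in K_j$. The bounds on the three consecutive slopes give $|\sigma_{ij}-\sigma_{ji}|\le6\delta$, so all three are within $9\delta$ of $\sigma_{ij}$. The slopes from $x_1$ to $x_2$ and from $y_1$ to $y_2$ are averages of these. They are also within $3\delta$ of $\sigma_{ii}$ and $\sigma_{jj}$, respectively. Hence $\sigma_{ii}-\sigma_{jj}\le24\delta$, contradicting $\sigma_{ii}-\sigma_{jj}>\eps-6\delta=24\delta$.

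\item[BR $\Rightarrow$ R$_1$:] Let $C\subseteq D$ be the closure of the set of gradients of $W$ at interior points of $K$. Condition (L) of Lemma \ref{lma:sep} is part of BR. To prove (P), fix $\eps\le1$ and take $\delta\le1$ and $N$ from BR. Let $\Gamma_e$ be the open cone of admissible steps in direction $e$.

For fixed $e$ and $s$, let $\rho(x)\le N$ be the greatest length of a subsequence of steps high, low, high, \dots\ in a $\delta$-chain in direction $e$ ending at $x$. Suppose that $y-x\in\Gamma_e$ and $\rho(x)=\rho(y)$. If this value is even, the step from $x$ to $y$ is not high. If it is odd, the step is not low. So no level set of $\rho$ contains both a high and a low step.

Let $e$ range over a finite set such that the cones $\Gamma_e$ cover $H\setminus\{0\}$, and let $s$ range over $\eps\mathbb Z\cap[-3,3]$. Take the common refinement of all the level sets. Slopes lie in $[-2,2]$. Therefore, within each cell, the slopes of any two steps in the same $\Gamma_e$ differ by at most $2\eps$. This remains true for the closures of the cells.

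The closures with nonempty interior still cover $K$. In each of them choose an interior point $z$ at which $W$ is differentiable, and put $q=\nabla W(z)\in C$. Compare any step in that closure with short parallel steps from $z$. This shows that $W(x)-q\cdot x$ is $2\eps$-Lipschitz there. Extending by \eqref{eq:ext}, with $2\eps$ in place of $\delta$, gives (P).

Lemma \ref{lma:sep} now covers $K\times K$ by finitely many products, each $0$-resolved in a ball $\Bbb(q,\eps)$ with $q\in C$. Under strong monotonicity, these balls lie in $D$ for small $\eps$, so R$_1$ holds. If $n=2$, then $H$ is a line. A pair that is justified both in $D$ and in $\Bbb(q,\eps)$ is then justified in their intersection, and R$_1$ holds again.\qed
\end{description}

\section*{References}
\begin{description}
\itemsep=0pt

\item Akian, M., S. Gaubert, and A. Hochart (2018): ``Minimax Representation of Nonexpansive Functions and Application to Zero-Sum Recursive Games,'' \textit{Journal of Convex Analysis} 25, 225--240.

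\item Bolte, J., S. Gaubert, and G. Vigeral (2015): ``Definable Zero-Sum Stochastic Games,'' \textit{Mathematics of Operations Research} 40, 171--191.

\item Brown, A.L. (1989): ``Set Valued Mappings, Continuous Selections, and Metric Projections,'' \textit{Journal of Approximation Theory} 57, 48--68.

\item Chandrasekher, M., M. Frick, R. Iijima, and Y. Le Yaouanq (2022): ``Dual-Self Representations of Ambiguity Preferences,'' \textit{Econometrica} 90, 1029--1061.

\item Fabbri, F., G. Principi, and L. Stanca (2024): ``Absolute and Relative Ambiguity Attitudes,'' arXiv:2406.01343.

\item Ghirardato, P., F. Maccheroni, and M. Marinacci (2004): ``Differentiating Ambiguity and Ambiguity Attitude,'' \textit{Journal of Economic Theory} 118, 133--173.

\item Gilboa, I., and D. Schmeidler (1989): ``Maxmin Expected Utility with Non-Unique Prior,'' \textit{Journal of Mathematical Economics} 18, 141--153.

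\item Glicksberg, I.L. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \textit{Proceedings of the American Mathematical Society} 3, 170--174.

\item Gorokhovik, V.V., and M. Trafimovich (2018): ``Saddle Representations of Positively Homogeneous Functions by Linear Functions,'' \textit{Optimization Letters} 12; arXiv:1710.06133.

\item Klartag, B., and N. Zobin (2007): ``$C^1$ Extensions of Functions and Stabilization of Glaeser Refinements,'' \textit{Revista Matem\'atica Iberoamericana} 23, 635--669.

\item Kolokoltsov, V.N. (1992): ``On Linear, Additive, and Homogeneous Operators in Idempotent Analysis,'' \textit{Advances in Soviet Mathematics} 13, 87--101.

\item Kurdyka, K., and A. Parusi\'nski (2006): ``Quasi-Convex Decomposition in O-Minimal Structures. Application to the Gradient Conjecture,'' \textit{Advanced Studies in Pure Mathematics} 43, 137--177.

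\item Maccheroni, F., M. Marinacci, and A. Rustichini (2006): ``Ambiguity Aversion, Robustness, and the Variational Representation of Preferences,'' \textit{Econometrica} 74, 1447--1498.

\item Michael, E. (1956): ``Continuous Selections. I,'' \textit{Annals of Mathematics} 63, 361--382.

\item Mills, H.D. (1956): ``Marginal Values of Matrix Games and Linear Programs,'' \textit{Annals of Mathematics Studies} 38, 183--193.

\item Ovchinnikov, S. (2002): ``Max-Min Representation of Piecewise Linear Functions,'' \textit{Beitr\"age zur Algebra und Geometrie} 43, 297--302.

\item Rosenberg, D., and S. Sorin (2001): ``An Operator Approach to Zero-Sum Repeated Games,'' \textit{Israel Journal of Mathematics} 121, 221--246.

\item Schmeidler, D. (1989): ``Subjective Probability and Expected Utility without Additivity,'' \textit{Econometrica} 57, 571--587.

\item Xia, J. (2020): ``Decision Making under Uncertainty: A Game of Two Selves,'' arXiv:2012.07509.

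\end{description}

\end{document}
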